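\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{On Initial Segments of Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

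\begin{abstract}
Roitman showed that Griess algebras satisfy no identities beyond commutativity, and posed the problem of realizing longer initial segments of vertex algebras. We prove that this problem is algorithmically unsolvable already for finite-dimensional segments $\C\one\oplus A_2\oplus A_3\oplus A_4$. Let $E$ be the set of roots of any computable sequence of non-zero integer polynomials. We construct a complete table of products in degrees at most $4$, rational in the central charge $c$, with the following property for all but finitely many $c$: it is the table of a simple vertex operator algebra if $c\notin E$, and it occurs in no vertex algebra if $c\in E$. We also determine all subsets of $\C^n$ on which a finite system of operator product relations with $n$ parameters can be solvable in an OZ vertex algebra. They are the complements of the recursively enumerable unions of constructible sets.
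\end{abstract}

\section{Introduction}

Let $V=\bigoplus_{d\in\Z}V_d$ be a graded vertex algebra over $\C$, with unit $\one$ and products $(n)\colon V_i\otimes V_j\to V_{i+j-n-1}$. It is called \emph{OZ} if $V=\C\one\oplus V_2\oplus V_3\oplus\cdots$ with $\one\ne0$. If it also has a Virasoro element and finite-dimensional components, it is an OZ vertex operator algebra, or \emph{OZ VOA}. The component $V_2$, with the product $(1)$ and the form $(3)$, is the \emph{Griess algebra} of $V$.

Roitman \cite{R} proved that every commutative algebra with a non-degenerate invariant symmetric form lies in the Griess algebra of a simple OZ vertex algebra. In \cite[Section 1.1]{R} he posed the general problem of finding a vertex algebra that contains a prescribed initial segment $A_0\oplus\cdots\oplus A_m$, and suggested that his construction would solve it too. In conformal field theory this is the bootstrap problem for chiral algebras: given the fields of low weight and their operator product coefficients, decide whether a theory with these data exists.

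\subsection{Formulation of the results}

A \emph{segment of height $m$} is a finite-dimensional graded space $A=\C\one\oplus A_2\oplus\cdots\oplus A_m$ with bilinear products $(n)\colon A_i\otimes A_j\to A_{i+j-n-1}$, given whenever $i+j-n-1\le m$. Here $A_d=0$ for $d=1$ and $d<0$. Every OZ VOA $V$ has a segment $V_{\le m}=\bigoplus_{d\le m}V_d$. A \emph{homomorphism} from a segment to a vertex algebra is a linear map that preserves $\one$ and all given products.

\begin{theorem}\label{main}
Let $E\subset\C$ be the set of roots of a computable sequence of non-zero polynomials in $\Z[c]$. There are a finite set $E_0\subset\C$ and a family $A(c)$, $c\in\C\setminus E_0$, of segments of height $4$, with structure constants in $\Q(c)$, such that the following holds.
\begin{enumerate}
\item If $c\notin E$, then $A(c)=V_{\le4}$ for a simple OZ VOA $V$ of central charge $c$, generated by $A(c)$.
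\item If $c\in E$, then $A(c)$ has no homomorphism to any non-zero vertex algebra.
\end{enumerate}
\end{theorem}

For example, up to finitely many exceptions, one such family is realized exactly when $c$ is irrational, and another exactly when $c$ is not a prime number.

\begin{corollary}\label{cor}
There is a fixed graded space $A=\C\one\oplus A_2\oplus A_3\oplus A_4$ with the following properties.
\begin{enumerate}
\item No algorithm decides whether a segment on $A$ with rational structure constants is the segment of a simple VOA. The same holds for being the segment of a VOA, and for being contained in a vertex algebra.
\item The segments on $A$ that come from VOAs do not form a constructible set. Some limits of segments of simple VOAs are contained in no vertex algebra.
\item If ZFC is consistent, then some segment on $A$ with rational structure constants comes from a simple VOA, although ZFC does not prove that it does.
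\end{enumerate}
\end{corollary}

The limits in (b) satisfy every polynomial identity that holds for segments of VOAs. So from height $4$ on, no list of identities, finite or infinite, describes the realizable segments.

Our second theorem describes all possible answers to a bootstrap problem with parameters. Take finitely many symbols, each with an integer degree. A \emph{word} is a symbol, or $\one$, or an expression $a(k)b$ where $a,b$ are words and $k\in\Z$. Words have the obvious degrees. A \emph{system} is a finite set of homogeneous linear relations between words, with coefficients in $\Q[u_1,\dots,u_n]$. It has \emph{height $m$} if all symbols and all subwords occurring in it have degree at most $m$. A \emph{solution} at $u\in\C^n$ in a vertex algebra $V$ assigns elements of $V$ to the symbols so that the relations hold. It is \emph{graded} if $V$ is graded and the degrees are respected.

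Call a subset of $\C^n$ \emph{enumerable} if it is the union of a computable sequence of sets of the form
\begin{equation}\label{basic}
\{u\mid p_1(u)=\cdots=p_r(u)=0,\ p_0(u)\ne0\},\qquad r\ge0,\quad p_k\in\Z[u_1,\dots,u_n].
\end{equation}

\begin{theorem}\label{regions}
The following conditions on a set $Z\subseteq\C^n$ are equivalent.
\begin{enumerate}
\item The complement of $Z$ is enumerable.
\item For some system, $Z$ is the set of points at which it has a graded solution in an OZ vertex algebra.
\item Some system of height $4$ has a graded solution in a simple OZ VOA at every $u\in Z$, and has no solution in a non-zero vertex algebra at any $u\notin Z$.
\end{enumerate}
In \textup{(c)} the central charge of the VOA can be prescribed arbitrarily.
\end{theorem}

An enumerable subset of $\C$ is either cofinite or a set $E$ as in Theorem~\ref{main}. Thus no larger class of countable sets $E$ is possible in that theorem.

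The proofs have three parts. First, a multiplicative function $f$ on cubic graphs defines a simple vertex algebra $V(f)$. Its components are finite-dimensional if the connection matrices of $f$ have finite rank. Second, finitely many relations of height $4$ force the correlation functions of an arbitrary vertex algebra to be sums over cubic graphs, and further relations force the coefficients to respect local moves of graphs. Third, we run a Turing machine by such moves. The graphs of the computation are so well connected that a bounded cut always has a bounded side. This gives finite rank, whatever the machine does.

\subsection{Previously known results}

The realization theorems in low height are all positive. Every Lie algebra with an invariant symmetric form is the component $V_1$ of an affine vertex algebra \cite{FZ}. Associative algebras and many Jordan algebras are Griess algebras \cite{Lam96,Lam99,AM}, and \cite{R} embeds arbitrary commutative algebras. When all singular products of a set of free generators are prescribed, De Sole and Kac \cite{DK} reduce existence to skew-symmetry and the Jacobi identity. A segment does not prescribe the singular products of degree greater than its height.

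Without finiteness conditions, undecidable problems about vertex algebras are easy to obtain from finitely presented Lie algebras \cite{Bok} by the affine construction. The component $V_1$ is then infinite-dimensional, and the presentation is not a closed multiplication table. Theorems~\ref{main} and \ref{regions} concern simple algebras with finite-dimensional components, and in Theorem~\ref{main} all data up to degree $4$ are given. In mathematical physics, undecidability is known for spectral gaps and phase diagrams of spin systems \cite{CPW,BCW} and for supersymmetry breaking \cite{Tach}. We know of no earlier result of this kind for the conformal bootstrap. Theorem~\ref{regions} is analogous to the description of Diophantine sets \cite{Mat}, which we do not use.

Several ingredients come from elsewhere. Connection matrices are due to Freedman, Lov\'asz and Schrijver \cite{FLS}; the edge version used here is studied in \cite{Sz}. Interpolation of the number of free fields appears in \cite{AM}, with a diagrammatic formula for correlation functions in \cite{Zhao}, and in the setting of Deligne categories in \cite{Zeng,Rie}. The principle that higher spin Ward identities force free correlation functions is that of Maldacena and Zhiboedov \cite{MZ}; we prove the version that we need. Lemma~\ref{fg} is modelled on the usual finiteness arguments for conformal blocks, see \cite{Zhu}. Computation with a queue goes back to Post \cite{Post}. Finally, as in \cite{R}, our simple algebras are quotients of one vertex algebra $B$ in which $B_0$ is a polynomial ring.

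\subsection{Organization of the manuscript}

Section~\ref{general} fixes notation. In Section~\ref{ward} we solve a system of differential equations. Section~\ref{graphs} constructs the algebras $B$ and $V(f)$. Section~\ref{wick} goes in the opposite direction and recovers a function on graphs from a vertex algebra. Section~\ref{comp} encodes a computation by graphs. In Section~\ref{system} we write down the system of relations and prove the results stated above.

\subsection{Further questions}

Height $3$ lies between Roitman's theorem and Theorem~\ref{main}, and we do not know whether the problem is decidable there. We also do not claim that our algebras are unitary or rational. It would be interesting to know whether one can decide if a segment comes from a unitary VOA, or from a rational $C_2$-cofinite one.

\section{General facts about vertex algebras}\label{general}

Our references are \cite{FHL,Kac,LL}. All spaces are over $\C$.

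\subsection{Identities}

Put $Y(a,z)=\sum_n a(n)z^{-n-1}$ and $Da=a(-2)\one$. The map $D$ is a derivation of all products, $a(n)\one=0$ for $n\ge0$, and
\begin{equation}\label{comm}
(Da)(n)=-n\,a(n-1),\qquad [a(m),b(n)]=\sum_{s\ge0}\binom ms (a(s)b)(m+n-s).
\end{equation}
In particular, $a(0)$ is a derivation that commutes with $D$. For a polynomial $p(w)=\sum p_nw^n$ put $a[p]=\sum p_n\,a(n)$. Then \eqref{comm} gives
\begin{equation}\label{commY}
\bigl[a[p],Y(b,z)\bigr]=Y\bigl(a[p(w+z)]\,b,\,z\bigr).
\end{equation}

\subsection{Correlation functions}\label{corr}

Let $V$ be $\Z$-graded, not necessarily bounded below, and let $a_1,\dots,a_l$ be homogeneous. By locality, the series
\[
Y(a_1,z_1)\cdots Y(a_l,z_l)\one
\]
becomes a power series after multiplication by a power of $\prod_{i<j}(z_i-z_j)$. Hence its component in $V_d$ is zero for $d\ll0$, and for every $d$ it is the expansion of a rational function with poles only at $z_i=z_j$. We regard the series as a function of distinct points $z_i\in\C$ with values in $\prod_dV_d$. It has two standard properties.

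\emph{Commutativity.} It is unchanged by permutations of the pairs $(a_i,z_i)$.

\emph{Associativity.} The coefficient of $(z_1-z_2)^{-n-1}$ in its Laurent expansion in $z_1$ at $z_2$ is the function attached to $a_1(n)a_2,a_3,\dots,a_l$ at $z_2,\dots,z_l$.

\subsection{Ideals}\label{ideals}

Suppose that $V$ has an element $\omega$ such that $\omega(0)=D$ and $\omega(1)$ is the degree operator. Then all ideals are graded, and the ideal generated by $b$ is spanned by the products $a(n)b$, $a\in V$, $n\in\Z$; see \cite[Proposition 4.5.6]{LL}.

\begin{lemma}\label{gen}
For every simple OZ VOA $V$ and $m\ge2$ there is a simple OZ VOA with the same segment of height $m$ and the same central charge, which is generated by this segment.
\end{lemma}

\begin{proof}
By \cite{Li}, $V$ has a non-degenerate invariant form. On $V_d$ it is given by
\[
(a,b)\one=(-1)^d\sum_{i\ge0}\frac1{i!}\,(\omega(2)^ia)(2d-1-i)\,b.
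\]
Let $W$ be the subalgebra generated by $V_{\le m}$. The formula shows that no proper ideal of $W$ contains a non-zero element of $V_d$ with $d\le m$. Divide $W$ by the sum of its proper ideals.
\end{proof}

\section{Ward identities}\label{ward}

\subsection{The Lie algebra $\fo$}

Let $\partial=d/dw$. Products of differential operators are compositions, so that $\partial p$ is the operator $\xi\mapsto(p\xi)'$. Let $\fs\cong sl_2$ be the span of $\partial,\partial w,\partial w^2$, and let $U$ be the unital algebra of differential operators generated by $\fs$. Grade it by $\deg\partial=1$, $\deg w=-1$.

Put $\pi(w,w')=(w-w')^{-2}$. Direct calculation gives $(P_w+P_{w'})\pi=0$ for $P\in\fs$. No non-zero differential operator in $w'$ kills $\pi$. Therefore every $Q\in U$ has a unique $Q^*\in U$ with
\begin{equation}\label{star}
Q_w\,\pi=Q^*_{w'}\,\pi .
\end{equation}
The map $*$ is an anti-involution that preserves degrees and equals $-1$ on $\fs$. Put $\fo=\{P\in U\mid P^*=-P\}$. For $N\ge0$ let $\fo_N$ be the sum of the homogeneous components of $\fo$ of degree at least $N$.

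\begin{lemma}\label{matrix}
Consider the graded Lie algebra of matrix differential operators generated by the $P\otimes X$, where $P\in\fs$ and $X$ is a symmetric $2\times2$ matrix. Every homogeneous element of $\fo$ is the upper left entry of a homogeneous diagonal element of this Lie algebra.
\end{lemma}

\begin{proof}
Let $E_{ij}$ be the matrix units, and put $e(Q)=Q\otimes E_{12}-Q^*\otimes E_{21}$. For $P\in\fs$, the operator $e(P)$ is a generator and $[P\otimes E_{11},e(Q)]=e(PQ)$. So the Lie algebra contains $e(Q)$ for every non-empty product $Q$ of elements of $\fs$. The bracket $[e(Q),e(P)]$ is diagonal with upper left entry $QP-(QP)^*$. These entries, together with $\fs$, span $\fo$.
\end{proof}

\subsection{Solving the identities}

Fix distinct numbers $z_1,\dots,z_l$. Let $\cO_i=\C[[w_i-z_i]]$, and let $M_i$ be the span of the functionals $\xi\mapsto\xi^{(j)}(z_i)$ on $\cO_i$. The ring $\cO=\C[[w_1-z_1,\dots,w_l-z_l]]$ is the dual space of $M=M_1\otimes\cdots\otimes M_l$. For $P\in\fo$ put $\Delta(P)=\sum_iP_{w_i}$.

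\begin{lemma}\label{fg}
For every $N\ge0$ there is a finite-dimensional subspace $M^0\subseteq M$ such that $M$ is spanned by the functionals $\lambda\circ\Delta(P_1)\cdots\Delta(P_r)$ with $\lambda\in M^0$, $P_j\in\fo_N$, $r\ge0$. In particular, the series killed by $\Delta(\fo_N)$ form a finite-dimensional space.
\end{lemma}

\begin{proof}
Take an odd $m\ge N+l$. For $0\le j<l$ the operator
\[
\tfrac12\bigl(\partial^{m-j}(\partial w)^j+(\partial w)^j\partial^{m-j}\bigr)
\]
lies in $\fo_N$ and has order $m$ and leading coefficient $w^j$. By interpolation, for each $i$ there is $P\in\fo_N$ of order $m$ whose leading coefficient is $1$ at $z_i$ and $0$ at the other points. Let $\lambda$ be a partial derivative evaluated at $(z_1,\dots,z_l)$. Then $\lambda\circ\Delta(P)$ equals $\lambda\circ\partial_{w_i}^m$ up to terms of lower total order. By induction on total order, we can take for $M^0$ the span of the derivatives of order less than $m$ in each variable.
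\end{proof}

For a set $\mu$ of disjoint pairs of indices put $\pi_\mu=\prod_{\{i,j\}\in\mu}\pi(w_i,w_j)$. The functions $\pi_\mu$ with $\mu$ a perfect matching are linearly independent. Indeed, dividing a linear combination by $\pi_\mu$ and setting $w_i=w_j$ for all $\{i,j\}\in\mu$ isolates the coefficient of $\pi_\mu$.

\begin{proposition}\label{solve}
If $\Phi\in\cO$ is killed by $\Delta(\fo_N)$ for some $N\ge0$, then $\Phi$ is a finite sum of terms $q\,\pi_\mu$, where $q$ is a polynomial and $\mu$ is a set of disjoint pairs.
\end{proposition}

\begin{proof}
We use induction on $l$, for all $N$ at once. The case $l=0$ is trivial. Write $w=w_1$.

For $j\ge2$ let $F_j\subset\cO_1$ be the span of the functions $(w-z_j)^{-r}$, $r\ge2$. It is a $U$-module. The operator $\partial$ raises the order of the pole. The operator $\partial(w-z_j)^2$ lowers it, and its kernel in $\cO_1$ is spanned by $\zeta_j=(w-z_j)^{-2}$. Hence the $F_j$ are simple and pairwise non-isomorphic. Applying $\lambda\in M_j$ to $\pi(w,w_j)$ gives a bijection $M_j\to F_j$, $\lambda\mapsto\hat\lambda$. By \eqref{star}, it takes $\lambda\circ Q^*$ to $Q\hat\lambda$.

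Fix non-zero $\lambda_j\in M_j$ for $j\ge2$, and put $\xi=(\lambda_2\otimes\cdots\otimes\lambda_l)\Phi\in\cO_1$. If $P\in\fo_N$ kills all $\hat\lambda_j$, then $\lambda_j\circ P=0$ for all $j$, and so $P\xi=0$.

\emph{Step 1: if $Q\in U$ kills all $\hat\lambda_j$, then $Q\xi$ is a polynomial.} We may assume $Q\ne0$. Put $H=\partial(w-z_1)$. For a sufficiently large $r$, the operators $Q^*\partial^rH^m\partial^rQ$ with $m$ odd all lie in $\fo_N$. They kill the $\hat\lambda_j$, hence also $\xi$. Thus the series $H^m\partial^rQ\xi$, $m$ odd, lie in the kernel of the non-zero differential operator $Q^*\partial^r$, which is finite-dimensional. So a non-zero polynomial in $H$ kills $\partial^rQ\xi$. Since $H$ multiplies $(w-z_1)^k$ by $k+1$, this series has only finitely many terms.

\emph{Step 2: $\xi\in\C[w]+\sum_j\C\hat\lambda_j$.} The element $(\hat\lambda_2,\dots,\hat\lambda_l)$ generates the $U$-module $\bigoplus_jF_j$. By Step 1 there is a homomorphism $\bigoplus_jF_j\to\cO_1/\C[w]$ taking it to the class of $\xi$. Let $\zeta$ represent the image of $\zeta_j$. Since $\partial(w-z_j)^2$ kills $\zeta_j$, we have $\zeta\equiv a\zeta_j+b(w-z_j)^{-1}$ modulo $\C[w]$. Since $\partial(w-z_j)+1$ kills $\zeta_j$, we have $b=0$. So on each $F_j$ the homomorphism is a multiple of the natural map, which proves the claim.

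\emph{Step 3.} The sum $\C[w]+\sum_jF_j$ is direct, so the components of $\xi$ are multilinear in $\lambda_2,\dots,\lambda_l$. The component in $F_j$ is linear in $\lambda_j$ and always proportional to $\hat\lambda_j$. Hence the factor does not depend on $\lambda_j$, and
\[
\Phi=\sum_{j\ge2}\pi(w_1,w_j)\,\Phi_j+\Phi_\infty .
\]
Here $\Phi_j$ is a series in the variables other than $w_1,w_j$, and $\Phi_\infty$ maps $M_2\otimes\cdots\otimes M_l$ to $\C[w]$. Since $F_j$ and $\C[w]$ are $U$-modules, each summand is killed by $\Delta(\fo_N)$. By \eqref{star}, so is each $\Phi_j$, and the induction hypothesis applies to it.

For $\lambda\in M_2\otimes\cdots\otimes M_l$ and $P\in\fo_N$ we have $(\lambda\circ\Delta(P))\Phi_\infty=-P(\lambda\Phi_\infty)$, where $\Delta$ now refers to $w_2,\dots,w_l$. As $P$ does not raise the degree of a polynomial, Lemma~\ref{fg} shows that the polynomials $\lambda\Phi_\infty$ have bounded degree. Thus $\Phi_\infty=\sum_{k<N'}w^k\Phi_{\infty,k}$ for some $N'\ge N$. The elements of $\fo_{N'}$ kill these $w^k$. So $\Delta(\fo_{N'})$ kills each $\Phi_{\infty,k}$, and the induction hypothesis applies again.
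\end{proof}

\section{The vertex algebra of graphs}\label{graphs}

\subsection{Graphs}

Fix a finite set $\cT$ of \emph{types}. A \emph{graph} consists of the following finite data: a set of vertices, each with a type and with three \emph{ports} numbered $1,2,3$; a set of \emph{ends}; a partition of the set of all ports and ends into pairs, called edges; and some circles $\bigcirc$, which have no vertices. A graph without ends is \emph{closed}. To \emph{glue} two ends is to delete them and merge their edges; this may produce a circle. A \emph{$k$-graph} has its ends numbered $1,\dots,k$. Two $k$-graphs $P,K$ give a closed graph $P\cup K$ by gluing ends with equal numbers.

A \emph{graph parameter} is a function $f$ on isomorphism classes of closed graphs that is multiplicative under disjoint union, with $f(\varnothing)=1$. Let $r_k(f)$ be the rank of the \emph{connection matrix} $(f(P\cup K))_{P,K}$, indexed by $k$-graphs. A linear combination $P$ of $k$-graphs is \emph{null} if $f(P\cup K)=0$ for all $K$. Note that $r_0(f)=1$.

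\subsection{The algebra $B$}

Let $S=\{1,\dots,50\}$ be the set of \emph{colors}, and let $I=S\times\{1,2\}$ be the set of \emph{labels}. The label $(s,i)$ has color $s$. A graph is \emph{decorated} if each end carries a pair $(\alpha,j)$ with $\alpha\in I$ and $j\ge1$. Its degree is the sum of the numbers $j$. Let $B=\bigoplus_{d\ge0}B_d$ have as a basis the isomorphism classes of decorated graphs, and let $\one$ be the empty graph.

For decorated graphs $x,y$ put
\begin{equation}\label{YB}
Y(x,z)y=\sum_\mu\ \prod_{\mu}\frac{(-1)^{j-1}(j+j'-1)!}{(j-1)!\,(j'-1)!}\,z^{-j-j'}\ \cdot\ e^{zD'}(x\cup_\mu y).
\end{equation}
Here $\mu$ runs over the sets of disjoint pairs, each consisting of an end $(\alpha,j)$ of $x$ and an end $(\alpha,j')$ of $y$ with the same label. The product is over these pairs, and $x\cup_\mu y$ is obtained by gluing them. The operator $D'$ is a sum over the remaining ends of $x$. Its term for an end $(\alpha,j)$ changes the decoration to $(\alpha,j+1)$ and multiplies by $j$.

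Let $\omega_{\alpha\beta}\in B_2$ be one half of the single edge with ends $(\alpha,1)$ and $(\beta,1)$. Put $\omega=\sum_{\alpha\in I}\omega_{\alpha\alpha}$.

\begin{lemma}\label{B}
Formula \eqref{YB} makes $B$ a graded vertex algebra. The operator $\omega(0)$ is $D$, the operator $\omega(1)$ is the degree, $\omega(2)\omega=0$, and $\omega(3)\omega=50\,\bigcirc$.
\end{lemma}

\begin{proof}
Let $H_N$ be the Heisenberg vertex algebra with orthonormal generators $\theta_{\alpha,i}$, where $\alpha\in I$ and $1\le i\le N$. It is the polynomial ring in the variables $\theta_{\alpha,i}(-j)$, $j\ge1$. Choose a tensor $T_\tau\in(\C^N)^{\otimes3}$ for each type $\tau$. Define a linear map $B\to H_N$ as follows. Given a decorated graph, sum over all ways to put an index from $\{1,\dots,N\}$ on each edge and circle. A vertex of type $\tau$ contributes the entry of $T_\tau$ given by the indices at its ports. An end $(\alpha,j)$ on an edge with index $i$ contributes $\theta_{\alpha,i}(-j)$.

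By Wick's theorem \cite[Section 3.3]{Kac}, products of monomials in $H_N$ are given by the rule \eqref{YB}, with gluing replaced by equality of indices. So these maps preserve $\one$ and all products. They take $\omega$ to the standard Virasoro element, of central charge $100N$. It remains to see that they have no common kernel, since then all the required identities follow from those in $H_N$.

Write a non-zero element of $B$ as $\sum_xp_x(\bigcirc)\,x$, where the $x$ are distinct decorated graphs without circles and the $p_x$ are polynomials. Fix $x$ with $p_x\ne0$, and take a large $N$ with $p_x(N)\ne0$. Regard the image as a polynomial in the $\theta$'s and the entries of the tensors. Putting distinct indices on the edges of $x$ gives a monomial from which $x$ can be read off. Its coefficient is therefore a positive multiple of $p_x(N)$.
\end{proof}

\subsection{Simple quotients}

Let $f$ be a graph parameter. Extend it to a functional on $B$ that vanishes in positive degrees, and put
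\begin{equation}\label{J}
J_f=\{y\in B\mid f(x(n)y)=0\text{ for all }x\in B,\ n\in\Z\},\qquad V(f)=B/J_f .
\end{equation}

\begin{proposition}\label{Vf}
A null combination of $k$-graphs, with any fixed decoration of the $k$ ends, is zero in $V(f)$. If all $r_k(f)$ are finite and $r_1(f)=0$, then $V(f)$ is a simple OZ VOA of central charge $100f(\bigcirc)$.
\end{proposition}

\begin{proof}
By Section~\ref{ideals}, $J_f$ is the largest ideal contained in $\ker f$. It is graded and does not contain $\one$. Let $y$ be a combination $P$ of $k$-graphs with a fixed decoration. By \eqref{YB}, $f(x(n)y)$ is a linear combination of numbers $f(P\cup K)$. This proves the first statement.

A graph of degree $d$ has at most $d$ ends, and these can be decorated in finitely many ways. So $\dim V(f)_d<\infty$. Likewise $V(f)_0=\C\one$ and $V(f)_1=0$. A non-zero ideal of $V(f)$ is graded and is not contained in $\ker f$, so it contains $\one$. The central charge is given by Lemma~\ref{B}.
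\end{proof}

\section{Wick's formula from finitely many relations}\label{wick}

\subsection{The relations}\label{rel}

Take symbols $\omega_{\alpha\beta}=\omega_{\beta\alpha}$ of degree $2$, for labels $\alpha,\beta$ of the same color. Take symbols $\tau_{\alpha\beta\gamma}$ of degree $3$, for $\tau\in\cT$ and labels $\alpha,\beta,\gamma$ of three different colors. In $B$ the first ones have already been defined. The symbol $\tau_{\alpha\beta\gamma}$ stands for one vertex of type $\tau$ whose ports $1,2,3$ are joined to ends $(\alpha,1),(\beta,1),(\gamma,1)$.

For a color $s$ and a symmetric $2\times2$ matrix $X$, put $X_s=\sum_{i,j}X_{ij}\,\omega_{(s,i)(s,j)}$. When $X$ is the identity matrix, write $\omega_s$ for this element, and put $D_s=\omega_s(0)$. For $\phi=\tau_{\alpha\beta\gamma}$, let $X^{(s)}\phi$ be obtained by replacing the label $(s,j)$ by $\sum_iX_{ij}\,(s,i)$ and expanding linearly. If $\phi$ has no label of color $s$, put $X^{(s)}\phi=0$. Consider the relations
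\begin{gather}
\omega_t(0)X_s=\delta_{st}\,DX_s,\qquad \omega_t(1)X_s=2\delta_{st}\,X_s,\tag{W1}\label{W1}\\
X_s(0)\phi=D_s(X^{(s)}\phi),\qquad X_s(1)\phi=X^{(s)}\phi,\qquad X_s(2)\phi=0,\tag{W2}\label{W2}\\
\textstyle\sum_sD_s\phi=D\phi.\tag{W3}\label{W3}
\end{gather}
With $X$ running over a rational basis, they form a finite system of height $4$. By \eqref{YB}, they hold in $B$.

For the rest of this section, let $V$ be any non-zero vertex algebra generated by a solution of \eqref{W1}--\eqref{W3}. Put $\omega=\sum_s\omega_s$. The derivations $\omega(0)$ and $D$ agree on the generators, so they are equal. The generators are eigenvectors of $\omega(1)$ with eigenvalues $2$ and $3$. By \eqref{comm}, the eigenspaces of $\omega(1)$ make $V$ a $\Z$-graded vertex algebra. We fix a functional $\ell$ with $\ell(\one)=1$ and $\ell(V_d)=0$ for $d\ne0$.

By \eqref{W1}, the $D_s$ are commuting derivations. For $\phi=\tau_{\alpha\beta\gamma}$ and formal variables $y_s$ put
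\[
\phi\{y\}=\exp\Bigl(\sum_sy_sD_s\Bigr)\phi .
\]
By \eqref{W2}, only the three colors of $\phi$ contribute.

\subsection{The formula}

A \emph{colored vertex} $v$ is a vertex, of type $\tau$ say, whose ports have three different colors $r,s,t$. We put $\phi_v=\tau_{(r,1)(s,1)(t,1)}$. A \emph{colored graph} is a closed graph without circles, made of colored vertices, in which every edge joins ports of the same color.

\begin{proposition}\label{Wick}
There is a function $G$ on isomorphism classes of colored graphs such that, for any colored vertices $v_1,\dots,v_l$,
\begin{equation}\label{wickeq}
\ell\bigl(Y(\phi_{v_1}\{y_1\},z_1)\cdots Y(\phi_{v_l}\{y_l\},z_l)\one\bigr)
=\sum_\Gamma G(\Gamma)\prod_{\text{\rm edges}}(w_{is}-w_{js})^{-2}.
\end{equation}
Here $w_{is}=z_i+y_{is}$, the sum is over all colored graphs on these vertices, and the factor shown belongs to an edge of color $s$ between $v_i$ and $v_j$. Both sides are power series in the $y_{is}$.
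\end{proposition}

\begin{proof}
Let $p$ be a polynomial of degree at most $2$. By \eqref{W1}, $[D_t,X_s[p]]=-\delta_{st}X_s[p']$. Together with \eqref{W2} this gives
\begin{equation}\label{act}
X_s[p]\,\phi\{y\}
=\exp\Bigl(\sum_ty_tD_t\Bigr)X_s[p(w+y_s)]\,\phi
=\partial_{y_s}\Bigl(p(y_s)\,(X^{(s)}\phi)\{y\}\Bigr).
\end{equation}

Fix distinct points $z_1,\dots,z_l$. Let $\Psi$ be the argument of $\ell$ in \eqref{wickeq}. It is a power series in the $3l$ variables $w_{is}-z_i$ with coefficients in $\prod_dV_d$. Allowing both labels $(s,1)$ and $(s,2)$ at each port, we get a vector $\mathbf\Psi$ of $2^{3l}$ such series. By \eqref{commY} and \eqref{act},
\begin{equation}\label{wardV}
X_s[p]\,\mathbf\Psi=\sum_i(\partial p\otimes X)_{i,s}\,\mathbf\Psi .
\end{equation}
The sum is over the vertices that have a port of color $s$. The operator with subscript $i,s$ acts on the variable $w_{is}$ and on the label of that port.

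Operators on $V$ commute with operators on variables and labels. So we may take commutators of the identities \eqref{wardV}, reversing the order on one side. By Lemma~\ref{matrix}, for every color $s$ and homogeneous $P\in\fo$ there is an operator $\hat P_s$ on $V$, of the same degree as $P$, such that
\begin{equation}\label{hatP}
\hat P_s\Psi=\Delta_s(P)\Psi,\qquad\text{where }\ \Delta_s(P)=\sum_iP_{w_{is}} .
\end{equation}

Apply Lemma~\ref{fg} with $N=0$ to each color. It shows that every Taylor coefficient of $\Psi$ is obtained from finitely many fixed ones by operators that do not lower degrees. By Section~\ref{corr}, each of these fixed coefficients vanishes in sufficiently negative degrees. Hence there is $N\ge0$ such that $\Psi$ has no components of degree $\le-N$. Now \eqref{hatP} shows that $\Phi=\ell(\Psi)$ is killed by $\Delta_s(\fo_N)$ for every $s$.

Thus $\Phi$ lies in the tensor product, over the colors, of the finite-dimensional solution spaces of Lemma~\ref{fg}. By Proposition~\ref{solve}, it is a finite sum of terms $q\,\pi_\mu$, where $q$ is a homogeneous polynomial and $\mu$ is a set of disjoint pairs of ports of equal color. The degree of such a term is $\deg q-2|\mu|\ge-3l$. Equality holds only if $q$ is constant and $\mu$ is a perfect matching. On the other hand $\ell\circ\omega(1)=0$, so \eqref{wardV} gives $\sum_{i,s}\partial_{w_{is}}(w_{is}\Phi)=0$. That is, $\Phi$ is homogeneous of degree $-3l$. This proves \eqref{wickeq} with coefficients $G(\Gamma;z)$ that may depend on $z$.

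The Taylor coefficients of $\Phi$ and of the products in \eqref{wickeq} are holomorphic in $z$, and the products are linearly independent for each $z$. By Cramer's rule the $G(\Gamma;z)$ are holomorphic. By \eqref{W3} we have $\partial_{z_i}\Phi=\sum_s\partial_{y_{is}}\Phi$, and each product satisfies the same equation. So $G(\Gamma;z)$ is constant on the connected space of distinct points $z$. By commutativity it depends only on the isomorphism class of $\Gamma$.
\end{proof}

\subsection{Local relations}

\begin{definition}
Let $P$ be a non-empty graph with no circles, in which no edge joins two ends or two ports of the same vertex. We call $P$ \emph{narrow} if its vertices are given an order $v_1,\dots,v_p$ such that, for every $i$, at most four edges leave the set $\{v_1,\dots,v_i\}$. Edges leading to ends are counted.
\end{definition}

Suppose that the edges of a narrow graph $P$ have pairwise distinct colors. Let $m_i$ be the number of edges between $v_i$ and the earlier vertices, and define the word
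\[
\langle P\rangle=\phi_{v_p}(2m_p-1)\cdots\phi_{v_2}(2m_2-1)\,\phi_{v_1}.
\]
The subword formed by the first $i$ vertices has degree equal to the number of edges leaving them. So all subwords have degree at most $4$.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item In $B$, the word $\langle P\rangle$ is the graph $P$ with each end of color $s$ decorated by $((s,1),1)$.
\item If $P$ is closed, then $G(P)=\ell(\langle P\rangle)$ in $V$.
\item Let $P_1,\dots,P_r$ be narrow $k$-graphs, each with distinct colors on its edges, whose colors agree at the ends. Let $K$ be a $k$-graph with colored edges such that the $P_j\cup K$ are colored graphs. If $\sum_j\lambda_j\langle P_j\rangle=0$ in $V$, then $\sum_j\lambda_jG(P_j\cup K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When $v_i$ is added, exactly $m_i$ pairs of ends have equal labels. In \eqref{YB}, the power $z^{-2m_i}$ arises only by gluing all of them, and its coefficient is $1$.

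(b), (c) Apply \eqref{wickeq} to the vertices of $P\cup K$. At a port of $P$ that leads to an end of color $s$, call the formal variable $y_s$. At the other ports of $P$, set it equal to zero. Since the $D_s$ are derivations, the word $\langle P\rangle$ evaluated on these elements $\phi_v\{y\}$ is $\exp(\sum y_sD_s)\langle P\rangle$.

Now take successively, for $i=2,\dots,p$, the coefficient of $(z_{v_i}-z_{v_1})^{-2m_i}$. Two vertices of $P$ share a color only if they are joined in $P$ by an edge of that color. So a term on the right of \eqref{wickeq} has a pole of order at most $2m_i$ at step $i$. It survives all steps exactly when its graph contains all edges between vertices of $P$. By associativity, with $z=z_{v_1}$,
\[
\ell\Bigl(Y\bigl(e^{\sum y_sD_s}\langle P\rangle,z\bigr)\prod_{v\in K}Y(\phi_v\{y_v\},z_v)\,\one\Bigr)=\sum_\mu G(\Gamma_\mu)\,\pi_\mu .
\]
Here $\mu$ runs over the color-preserving perfect matchings of the set formed by the ends of $P$ and the ports of $K$, and $\Gamma_\mu$ is the resulting colored graph. The end of color $s$ carries the variable $z+y_s$.

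For empty $K$ this is (b). For (c), note that the functions $\pi_\mu$ are the same for all $P_j$ and are linearly independent. Compare the coefficients at the matching given by the edges of $K$.
\end{proof}

\section{The graphs of a computation}\label{comp}

\subsection{Programs}

Consider four registers $\mathsf e,\mathsf x,\mathsf y,\mathsf z$ holding complex numbers, and the finite list of \emph{instructions}
\[
\text{skip},\quad \mathsf x:=\mathsf e,\quad \text{choose }\mathsf x,\quad \mathsf y:=\mathsf x,\quad
\mathsf y:=u_k\mathsf y\ \ (1\le k\le n),\quad \mathsf z:=\mathsf z\pm\mathsf y,\quad \text{test }\mathsf z=0 .
\]
Each is a set of homogeneous linear equations over $\Z[u]$ between the old contents $g\in\C^4$ and the new contents $g'\in\C^4$. Registers that are not assigned or chosen keep their values. ``Choose'' puts no condition on the new value of $\mathsf x$, and ``test'' requires $\mathsf z=0$. A \emph{program} is an infinite sequence of instructions $\iota_2,\iota_3,\dots$. A \emph{run} at $u\in\C^n$ is a sequence $g_2,g_3,\dots$ with $g_2=(1,0,0,0)$ such that $(g_i,g_{i+1})$ satisfies $\iota_i$ for all $i$.

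\begin{lemma}\label{program}
If $\C^n\setminus Z$ is enumerable, then some computable program has a run at $u$ exactly when $u\in Z$.
\end{lemma}

\begin{proof}
For any $p\in\Z[u]$ we can add $p(u)\mathsf x$ to $\mathsf z$, one monomial at a time, using $\mathsf y$. A point $u$ lies outside the set \eqref{basic} exactly when the equation $p_0(u)+\sum_{k\ge1}p_k(u)x_k=0$ has a solution. Use the following block of instructions. Set $\mathsf x:=\mathsf e$ and add $p_0\mathsf x$ to $\mathsf z$. For $k=1,\dots,r$, choose $\mathsf x$ and add $p_k\mathsf x$ to $\mathsf z$. Test $\mathsf z=0$. The block starts and finishes with $\mathsf e=1$, $\mathsf z=0$. Concatenate the blocks for all sets in the sequence.
\end{proof}

\begin{lemma}\label{queue}
After inserting skips, every computable program has the following form. There are finite sets $\cQ,\Sigma$, a map $\delta\colon\cQ\times\Sigma\to\cQ\times\Sigma\times\Sigma$, an instruction $\iota(q,\sigma)$ for each $(q,\sigma)\in\cQ\times\Sigma$, and initial values $q_2,\sigma_2,\sigma_3$, such that
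\[
(q_{i+1},\sigma_{2i},\sigma_{2i+1})=\delta(q_i,\sigma_i),\qquad \iota_i=\iota(q_i,\sigma_i)\qquad(i\ge2).
\]
\end{lemma}

\begin{proof}
The recursion describes a finite automaton with a queue. At time $i$ the queue holds $\sigma_i,\dots,\sigma_{2i-1}$. The automaton removes the first letter and appends two.

Take a Turing machine with a one-sided tape that starts on the blank tape and emits the program, at most one instruction per step. Write its configuration after $t$ steps as a word $y_1\cdots y_m$, $m=t+2$, in which the scanned letter also records the state. Each letter $y_j'$ of the next configuration is determined by $y_{j-1},y_j,y_{j+1}$, with the evident conventions at the boundary.

Let the queue hold $y_1\cdots y_m$, and let the automaton remember the last two letters read. On reading $y_1$ it appends a marker $\#$. On reading $y_{j+1}$ it appends $y_j'$. On reading $\#$ it appends $y_m'y_{m+1}'$ and clears its memory. The queue now holds the next configuration. The instruction, if any, is emitted when the scanned letter is read. All other steps emit skip.

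Finally, pad each appended word to length two with a dummy letter. On reading a dummy, the automaton appends two dummies and keeps its state.
\end{proof}

\subsection{The graphs $\Gamma_{i,\rho}$}\label{Gamma}

Fix a program in the form of Lemma~\ref{queue}, and take the set of types
\[
\cT=\{*\}\ \sqcup\ \Sigma\ \sqcup\ (\cQ\times\Sigma)\ \sqcup\ (\cQ\times\{1,2,3,4\}).
\]
Write $v\to v'$ for an edge from port $2$ of $v$ to port $1$ of $v'$. Write $v\sim v'$ for an edge between their ports $3$.

For $i\ge2$ and $1\le\rho\le4$ we define a closed graph $\Gamma_{i,\rho}$, which will represent register number $\rho$ at time $i$. It has a \emph{head} $h$ of type $(q_i,\rho)$, \emph{anchors} $a_3,\dots,a_{2i-1}$ of type $*$, and \emph{cells} $b_2,\dots,b_{2i-1}$. The cell $b_j$ has type $(q_j,\sigma_j)$ if $j<i$, and type $\sigma_j$ if $j\ge i$. All vertices lie on the path
\begin{equation}\label{path}
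a_3\to(b_2\to a_4\to a_5)\to\cdots\to(b_{i-1}\to a_{2i-2}\to a_{2i-1})\to h\to b_i\to\cdots\to b_{2i-1}.
\end{equation}
The other edges are $a_j\sim b_j$ for $3\le j\le2i-1$, an edge from port $1$ of $a_3$ to port $3$ of $b_2$, and an edge from port $2$ of $b_{2i-1}$ to port $3$ of $h$. These graphs are connected and pairwise non-isomorphic. The graph $\Gamma_{2,\rho}$ is a tetrahedron, and it is narrow in any order.

Let $\delta(q,\sigma)=(q',\sigma',\sigma'')$. Define two $4$-graphs.
\begin{itemize}
\item $L_{q,\sigma,\rho}$ is $h\to b$, with types $(q,\rho)$ and $\sigma$. Its ends $1,2,3,4$ are joined to port $1$ of $h$, port $2$ of $b$, port $3$ of $b$, and port $3$ of $h$.
\item $R_{q,\sigma,\rho}$ has vertices $b,a',a'',h,b',b''$ of types $(q,\sigma),*,*,(q',\rho),\sigma',\sigma''$. Its inner edges are
\[
b\to a'\to a''\to h,\qquad b'\to b'',\qquad a'\sim b',\qquad a''\sim b'',
\]
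and an edge from port $2$ of $b''$ to port $3$ of $h$. Its ends $1,2,3,4$ are joined to port $1$ of $b$, port $2$ of $h$, port $3$ of $b$, and port $1$ of $b'$.
\end{itemize}
Both are narrow. For the second one use the order $h,b'',a'',b',a',b$, for which the numbers of leaving edges are $3,4,3,4,3,4$.

Let $K_i$ be the $4$-graph obtained from $\Gamma_{i,\rho}$ by cutting out $h$ and $b_i$. It does not depend on $\rho$. From \eqref{path} we see that
\begin{equation}\label{step}
\Gamma_{i,\rho}=L_{q_i,\sigma_i,\rho}\cup K_i,\qquad \Gamma_{i+1,\rho}=R_{q_i,\sigma_i,\rho}\cup K_i .
\end{equation}
We call this replacement \emph{step $i$}. It involves twelve edges: four edges at the ends, one inner edge of $L$, and seven inner edges of $R$.

\begin{lemma}\label{colors}
The graphs $\Gamma_{i,\rho}$ can be made into colored graphs, independently of $\rho$, so that the following holds. The six edges of $\Gamma_{2,\rho}$ have distinct colors. Each step preserves the colors of $K_i$, and its twelve edges have distinct colors.
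\end{lemma}

\begin{proof}
Identify the edges of consecutive graphs that come from the same edge of $K_i$. After its creation, an edge can be involved in later steps only in the following ways. It can be end $1$ once, or it can be end $3$ once, or it can play some of the successive roles end $4$, end $2$, inner edge of $L$, once each. So each edge is involved in at most four steps. Its color must therefore differ from the colors of at most $4\cdot11+5=49$ other edges, and we can choose the colors greedily. The three edges at any vertex occur together in the initial graph or in one step, so their colors are distinct.
\end{proof}

\subsection{Small cuts}

\begin{lemma}\label{cuts}
The graphs $\Gamma_{i,\rho}$ have no bridges. For every $k$ there is a number $N(k)$, independent of $i$, with the following property. If the vertices of $\Gamma_{i,\rho}$ are divided into two classes joined by at most $k$ edges, then one class has at most $N(k)$ vertices.
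\end{lemma}

\begin{proof}
A bridge would lie on the spanning path \eqref{path}. The part of this path after $h$ lies on a cycle through port $3$ of $h$. For $2\le j\le i$, the edge $a_{2j-1}\sim b_{2j-1}$ closes a cycle that contains the part from $a_{2j-1}$ to $a_{2j+1}$, or to $h$ if $j=i$. So there are no bridges.

For $j\ge4$ call $b_{\lfloor j/2\rfloor}$ the \emph{parent} of $b_j$. They are joined by a path through $a_j$, which also passes through $a_{j-1}$ if $j$ is odd. Each edge lies on at most two of these paths. So at most $2k$ cells are in a different class from their parents. Let $\mathcal X$ consist of these cells and their descendants of the next $k$ generations. Then $|\mathcal X|\le k2^{k+2}$. A cell outside $\mathcal X$ is in the same class as its $k+1$ nearest ancestors, as far as they exist.

For $r\ge1$ let \emph{row $r$} consist of the cells $b_j$ with $2^r\le j<2^{r+1}$. Call a row \emph{pure} if all its $2^r$ cells are present and lie in one class. The cells occur along \eqref{path} in increasing order, so at most $k$ complete rows are not pure. Choose $r_0\ge1$ with $2^{r_0}>k2^{k+2}$. The numbers of two successive pure rows differ by at most $k+1$. A pure row with number at least $r_0$ contains a cell outside $\mathcal X$. Hence all pure rows with numbers at least $r_0$ lie in the same class.

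Every cell in a row $r\ge r_0+k+1$ has an ancestor in such a row, at most $k+1$ generations back. So the other class contains at most $2^{r_0+k+1}+|\mathcal X|$ cells. Finally, all but at most $k$ anchors $a_j$ are in the class of $b_j$, and there is only one head.
\end{proof}

\begin{proposition}\label{rank}
Let $f$ be a graph parameter that vanishes on all connected graphs other than $\bigcirc$ and the $\Gamma_{i,\rho}$. Then $r_1(f)=0$, and all $r_k(f)$ are finite.
\end{proposition}

\begin{proof}
Gluing two $1$-graphs produces a bridge, so $r_1(f)=0$.

To bound $r_k(f)$ it suffices, by multiplicativity, to consider $k$-graphs without closed components. The components of such a graph define a partition of $\{1,\dots,k\}$. This divides the connection matrix into finitely many blocks. Within one block,
\[
f(P\cup K)=\prod_Cf(P_C\cup K_C),
\]
where $C$ runs over the parts of the join of the two partitions, and $P_C,K_C$ are the unions of the components with ends in $C$. Each graph $P_C\cup K_C$ is connected. By Lemma~\ref{cuts}, its factor vanishes unless $P_C$ or $K_C$ has at most $N(k)$ vertices. There are finitely many such small graphs. So each factor is a matrix supported on a union of finitely many rows and columns, and has finite rank. Therefore so does the block, which is their tensor product.
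\end{proof}

\section{The system $\cS$}\label{system}

We keep the program and the notation of Section~\ref{Gamma}. The system $\cS$ has the symbols of Section~\ref{rel}, the relations \eqref{W1}--\eqref{W3}, and two more families of relations. The first is
\begin{equation}\label{S1}
\langle\Gamma_{2,\rho}\rangle=\delta_{\rho,1}\,\one\qquad(1\le\rho\le4),\tag{S1}
\end{equation}
with the colors of Lemma~\ref{colors}. The second is
\begin{equation}\label{S2}
\sum_{\rho=1}^4\Bigl(\lambda_\rho(u)\,\langle L_{q,\sigma,\rho}\rangle+\lambda'_\rho(u)\,\langle R_{q,\sigma,\rho}\rangle\Bigr)=0.\tag{S2}
\end{equation}
It is imposed for every $(q,\sigma)\in\cQ\times\Sigma$, every equation $\sum_\rho(\lambda_\rho g_\rho+\lambda'_\rho g'_\rho)=0$ of the instruction $\iota(q,\sigma)$, and every choice of distinct colors for the twelve edges. This is a finite system of height $4$.

\begin{theorem}\label{S}
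Let $u\in\C^n$.
\begin{enumerate}
\item If $\cS$ has a solution at $u$ in a non-zero vertex algebra, then the program has a run at $u$.
\item Let $g_2,g_3,\dots$ be a run at $u$, and let $c\in\C$. Define a graph parameter by
\[
f(\bigcirc)=c/100,\qquad f(\Gamma_{i,\rho})=(g_i)_\rho,
\]
and $f=0$ on all other connected graphs. Then $V(f)$ is a simple OZ VOA of central charge $c$. The images of the elements $\omega_{\alpha\beta},\tau_{\alpha\beta\gamma}\in B$ form a graded solution of $\cS$ at $u$.
\end{enumerate}
\end{theorem}

We first derive the results of the introduction from this theorem.

\subsection{Proof of Theorem~\ref{regions}}\label{logic}

Lemmas~\ref{program} and \ref{queue} and Theorem~\ref{S} show that (a) implies (c), with any central charge. Clearly (c) implies (b).

Assume (b). Use a first-order language with one sort for a field $F$, one sort for each space $V_d$, and constants for $\one$, the parameters $u_k$ and the symbols. There is a recursive theory $T$ saying that $F$ has characteristic zero, that $\bigoplus V_d$ is an OZ vertex algebra over $F$, and that the relations hold. Indeed, on homogeneous elements of an OZ algebra each vertex algebra identity has finitely many terms.

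Call a set $C$ of the form \eqref{basic} \emph{excluded} if $T$ proves $u\notin C$. The excluded sets can be listed by an algorithm, and they are disjoint from $Z$. Suppose that $u^0\in\C^n$ lies in none of them. Then $T$ is consistent with every finite set of integer polynomial equations and inequations satisfied by $u^0$. By the completeness and compactness theorems, $T$ has a countable model satisfying all of them. Its field embeds in $\C$ so that $u$ goes to $u^0$. Extending scalars, we get $u^0\in Z$. So the complement of $Z$ is the union of the excluded sets. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $E$ be the set of roots of $p_1,p_2,\dots\in\Z[c]$. Take $n=1$, $u_1=c$, and the program of Lemma~\ref{program} for the sets $\{p_j=0,\ 1\ne0\}$. Choosing $\mathsf x=-1/p_j$ in block $j$ gives a run over the ring
\[
\cR=\Q[c,\,1/p_1,\,1/p_2,\dots]\subseteq\Q(c).
\]
Let $f$ be the corresponding $\cR$-valued graph parameter of Theorem~\ref{S}(b). For every complex $c\notin E$ it specializes to a graph parameter $f_c$, and $V(f_c)$ is a simple OZ VOA of central charge $c$.

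For $d\le4$ consider the matrix with entries $f(x(k)y)\in\cR$. Its columns are indexed by the decorated graphs $y$ of degree $d$, and its rows by pairs consisting of a decorated graph $x$ and $k\in\Z$. By \eqref{J}, the column space of its specialization at $c\notin E$ is $V(f_c)_d$. Taking $c$ transcendental, we see that the matrix has finite rank over $\Q(c)$. Choose a non-zero minor $m_d$ of maximal size, and let $\mathcal B_d$ be its set of columns. We take $\mathcal B_0=\{\one\}$, and $\mathcal B_1$ is empty. By Cramer's rule, every column is a combination of those in $\mathcal B_d$ with coefficients in $\cR[1/m_d]$. So if $c\notin E$ and $m_d(c)\ne0$, then $\mathcal B_d$ is a basis of $V(f_c)_d$, and these expansions hold in $V(f_c)$.

Expand in this way all products of basis elements that have degree at most $4$. This defines a segment over $\Q(c)$. Expand also the elements $\omega_{\alpha\beta}$ and $\tau_{\alpha\beta\gamma}$. Only finitely many rational functions occur as coefficients. Let $E_0$ consist of their poles and the zeros of the $m_d$, and let $A(c)$ be the specialization of the segment at $c\notin E_0$.

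If $c\notin E$, then $A(c)=V(f_c)_{\le4}$, and Lemma~\ref{gen} gives (a).

Since $\cS$ has height $4$, its relations can be evaluated inside $A(c)$. They are identities between rational functions of $c$ that hold for all $c\notin E\cup E_0$. Hence they hold for all $c\notin E_0$. A homomorphism from $A(c)$ to a non-zero vertex algebra therefore gives a solution of $\cS$ at $c$. By Theorem~\ref{S}(a) the program then has a run at $c$, so $c\notin E$. This proves (b). \qed

\subsection{Proof of Corollary~\ref{cor}}

Apply Theorem~\ref{main} to a recursively enumerable set $E$ of positive integers that is not recursive. The structure constants of $A(c)$ are computable from an integer $c\notin E_0$, which gives (a).

For (b), the preimage of a constructible set under the rational map $c\mapsto A(c)$ is finite or cofinite, and $\C\setminus(E\cup E_0)$ is neither. Moreover, each point of $E\setminus E_0$ is a limit of points outside $E\cup E_0$.

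For (c), let $c\in E\setminus E_0$. As in Section~\ref{logic}, the table of $A(c)$ and the axioms of an OZ vertex algebra lead to a formal contradiction. So ZFC proves that $A(c)$ is not the segment of a VOA. If ZFC is consistent, the positive integers $c\notin E_0$ for which it proves that $A(c)$ is the segment of a simple VOA form a recursively enumerable set disjoint from $E$. Since $E$ is not recursive, this set misses some positive integer outside $E\cup E_0$. \qed

\subsection{Proof of Theorem~\ref{S}}

(a) Pass to the subalgebra generated by the solution, and let $G$ be the function of Proposition~\ref{Wick}. Color the graphs as in Lemma~\ref{colors}, and put $(g_i)_\rho=G(\Gamma_{i,\rho})$. By \eqref{S1} and Lemma~\ref{local}(b), $g_2=(1,0,0,0)$. Apply Lemma~\ref{local}(c) to the relations \eqref{S2} for $(q_i,\sigma_i)$, with the colors of step $i$ and with $K=K_i$. By \eqref{step}, the pair $(g_i,g_{i+1})$ satisfies $\iota_i$.

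(b) By Propositions~\ref{rank} and \ref{Vf}, $V(f)$ is a simple OZ VOA of central charge $c$. The relations \eqref{W1}--\eqref{W3} hold already in $B$. By Lemma~\ref{local}(a), $\langle\Gamma_{2,\rho}\rangle=f(\Gamma_{2,\rho})\one$ in $V(f)$, which is \eqref{S1}. For \eqref{S2}, by Lemma~\ref{local}(a) and Proposition~\ref{Vf}, it suffices to show that
\begin{equation}\label{null}
\sum_\rho\Bigl(\lambda_\rho(u)\,f(L_{q,\sigma,\rho}\cup K)+\lambda'_\rho(u)\,f(R_{q,\sigma,\rho}\cup K)\Bigr)=0
\end{equation}
for every $4$-graph $K$.

Closed components of $K$ contribute a common factor, so assume that there are none. Then the eight graphs in \eqref{null} are connected. If none of them is isomorphic to one of the graphs $\Gamma_{i,\rho}$, all terms vanish.

Otherwise, note that such an isomorphism must take $h$ to the unique head. Since the ports are numbered, this determines the position of $L$ or $R$. So a copy of $L$ in $\Gamma_{i,\rho}$ is the one removed at step $i$. A copy of $R$ contains a cell with type in $\cQ\times\Sigma$. It therefore lies in some $\Gamma_{i+1,\rho}$ with $i\ge2$, and it is the one inserted at step $i$. In both cases $K\cong K_i$. In both cases also $(q,\sigma)=(q_i,\sigma_i)$, since these values are recorded in the types of the vertices. By \eqref{step}, the left side of \eqref{null} is then
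\[
\sum_\rho\bigl(\lambda_\rho(u)\,(g_i)_\rho+\lambda'_\rho(u)\,(g_{i+1})_\rho\bigr).
\]
This is zero because $(g_i,g_{i+1})$ satisfies $\iota(q_i,\sigma_i)$. \qed

\end{document}
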